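\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PMF}{\operatorname{PMF}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{open}{Open problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Staircasing for the second order Perona-Malik functional:
sharp conditions on the forcing term in any dimension}
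\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Perona-Malik functional with a fidelity term and a vanishing second order perturbation. Gobbino and Picenni described its minima and minimizers in dimension one, for forcing terms of class $C^1$.

Here the dimension is arbitrary and the forcing term is only square integrable. We characterize the forcing terms for which minima vanish with a given order, and those for which the Gobbino-Picenni asymptotic formula holds. The second class contains $BV\cap L^6$, and the exponent $6$ is optimal in every dimension $d\ge2$. Whenever the formula holds, minimizers look like planar staircases near most points. In dimension one we also prove that minimizers converge strictly, and as varifolds, for every forcing term of bounded variation.

\medskip
\noindent{\bf MSC2020:} 49J45, 35B25, 49Q20, 46E35.

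\noindent{\bf Key words:} Perona-Malik functional, singular perturbation, weak-type estimates, calibration, Young measures, strict convergence.
\end{abstract}

\section{Introduction}

Let $\Omega\subseteq\R^d$ be a nonempty bounded convex open set, let $\beta>0$, and let $f\in L^2(\Omega)$ be a \emph{forcing term}. The object of this paper is the functional
\begin{equation}\label{PMF}
\PMF_\ep(f,u):=\int_\Omega\left\{\ep^{10}|\log\ep|^2|D^2u|^2+\log\left(1+|\nabla u|^2\right)+\beta(u-f)^2\right\}dx,
\end{equation}
where $|D^2u|$ is the Frobenius norm of the Hessian. For $\ep\in(0,1)$ the direct method gives a minimizer in $H^2(\Omega)$, and we call $m(\ep,f)$ the minimum value. The logarithm makes steep transitions cheap. When $\ep$ is small, minimizers therefore follow $f$ by alternating flat and almost vertical pieces. This is the staircasing phenomenon.

\paragraph{\textmd{\textit{Previous results}}}

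For $\Omega=(0,1)$ and $f\in C^1([0,1])$, M.~Gobbino and N.~Picenni \cite{GP1} proved that
\begin{equation}\label{formula}
\lim_{\ep\to0^+}\frac{m(\ep,f)}{\om^2}=c_0\int_\Omega|\nabla f|^{4/5}\,dx,
\qquad \om:=\ep|\log\ep|^{1/2},\quad c_0:=10\Big(\frac{2\beta}{27}\Big)^{1/5}.
\end{equation}
They also showed that blow-ups of minimizers at scale $\om$ converge to staircases, and that minimizers converge to $f$ strictly in $BV$ and as varifolds. Finer scales are studied in \cite{GP2}. The underlying Gamma-convergence theory goes back to \cite{ABG,BF}; see \cite{BCG} for higher dimensions and \cite{BrFo} for perturbations of higher order.

Less is known for rough data. According to \cite[Section~8]{GP1} and \cite{P1}, the proof of (\ref{formula}) can be adapted to $H^1((0,1))$. For $f\in W^{1,1}((0,1))$ the estimate stated in \cite{GP1} is $m(\ep,f)=O(\om^{5/3})$. Strict convergence for $BV$ data is known for the discrete model \cite{P1}, by a truncation argument that second derivatives rule out.

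Partial generalizations to higher dimensions appear in the thesis \cite{P2}. Planar staircases are entire local minimizers of the limit problem in every dimension \cite{GP3}. However, the same paper shows that the limit problem of the discrete model has other entire local minimizers when $d\ge2$. This is an obstacle to the strategy of \cite{GP1}, which rests on a classification of these minimizers.

\paragraph{\textmd{\textit{Our results}}}

We address Open problems 2--5 of \cite{GP1}.
\begin{itemize}
\item For every $s\in(0,5/2)$ we characterize the functions $f\in L^2(\Omega)$ for which $m(\ep,f)$ is $O(\om^s)$, or $o(\om^s)$ (Theorem~\ref{thm:order}). This answers Open problem~3.
\item We give a necessary and sufficient condition for (\ref{formula}), with the gradient understood in measure (Theorem~\ref{thm:limit}). This answers the last question of Open problem~2. In particular, (\ref{formula}) holds in $BV\cap L^6$, hence in all of $BV$ if $d=1$.
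\item If (\ref{formula}) holds with a finite limit, then minimizers are asymptotically planar staircases with uniformly distributed phase (Theorem~\ref{thm:stairs}). Like the first two results, this is true in every dimension, which settles part of Open problem~5.
\item In dimension one, the compactness of blow-ups at a point requires only the differentiability of $f$ at that point (Theorem~\ref{thm:BU}). Strict and varifold convergence hold for every $f\in BV$ (Theorem~\ref{thm:strict}), which answers Open problem~4.
\end{itemize}

\paragraph{\textmd{\textit{Overview of the technique}}}

We compare $m(\ep,f)$ with the measure of a level set of the difference quotients of $f$. Such quantities were used by H.~Brezis, A.~Seeger, J.~Van Schaftingen and P.-L.~Yung \cite{BSVY} to represent $W^{1,p}$ seminorms with $p\ge1$. The one that matches (\ref{formula}) has $p=4/5$ and $\gamma=-4/3$ in their notation. The estimate from below uses their weak-type inequality on lines. The estimate from above is a thresholding construction, as in nonlinear approximation \cite{DeV}.

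The exact constant comes from a one-dimensional calibration, a tool applied to the limit problem in \cite{GP3}. We weight the second order term so that the resulting bound is sharp on lines of \emph{every} direction not orthogonal to $\nabla f$. Equality then excludes concentration of energy and determines the microstructure, with no classification of local minimizers in $\R^d$.

For strict convergence we use a Kato-type inequality, together with a sign property of the primitive of $u_\ep-f$ that follows from a Hamiltonian identity.

\paragraph{\textmd{\textit{Structure of the paper}}}

Section~\ref{sec:stat} contains the statements, and section~\ref{sec:1d} the one-dimensional tools. The proofs of the main results occupy sections~\ref{sec:order}--\ref{sec:dim1}. Section~\ref{sec:open} lists what remains open.

\section{Statements}\label{sec:stat}

We set $L:=|\log\ep|$, $\tau:=\ep^{3/2}\om$ and $\lambda:=\om^{5/3}$. The first coefficient in (\ref{PMF}) is then $\tau^4$, and $\tau L^{3/4}=\om^{5/2}=\lambda^{3/2}$. We also set
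\[
b(r):=r^{2/5}\big(\log(2+1/r)\big)^{3/10},
\]
so that $b(\tau)/\om$ has a finite positive limit as $\ep\to0^+$.

We measure the regularity of $f$ in two ways. With $\Delta_hf(x):=f(x+h)-f(x)$, the usual moduli of smoothness are
\[
\mu_k(f,r):=\sup_{|h|\le r}\|\Delta_h^kf\|_{L^2(\Omega\cap(\Omega-kh))},\qquad k=1,2.
\]
Next, let $\nu$ be the measure $|x'-x|^{-d-4/3}\,dx\,dx'$ on $\Omega\times\Omega$. For $t>0$ and a measurable field $P:\Omega\to\R^d$ we set
\[
\cD(f,P;t):=\nu\left(\left\{(x,x'):|x'-x|^{2/3}\,|f(x')-f(x)-P(x)\cdot(x'-x)|>t\right\}\right),
\]
and $\cD(f;t):=\cD(f,0;t)$.

\begin{thm}[Vanishing order of minima]\label{thm:order}
Let $s\in(0,5/2)$ and $q:=2-3s/5$. For $f\in L^2(\Omega)$ set
\[
\mathcal R_s(f):=\limsup_{t\to0^+}t^q\,\cD(f;t)+\limsup_{r\to0^+}\frac{\mu_1(f,r)^2}{b(r)^s}\in[0,+\infty].
\]
There is a constant $C$, depending only on $\Omega$, $\beta$, $s$, such that
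\[
C^{-1}\mathcal R_s(f)\le\limsup_{\ep\to0^+}\frac{m(\ep,f)}{\om^s}\le C\,\mathcal R_s(f)
\qquad\forall f\in L^2(\Omega).
\]
\end{thm}

Apart from the endpoint, this is the whole relevant range of $s$, because $m(\ep,f)=o(\om^{5/2})$ only if $f$ is constant (Remark~\ref{rmk:sat}).

\begin{defn}[Gradient in measure]
A function $f$ is \emph{differentiable in measure} if there is a measurable field $\nabla f:\Omega\to\R^d$ such that, for every $\eta>0$,
\[
\lim_{h\to0}\big|\{x\in\Omega\cap(\Omega-h):|\Delta_hf(x)-\nabla f(x)\cdot h|>\eta|h|\}\big|=0.
\]
\end{defn}

This holds if $f$ agrees with Lipschitz functions outside sets of arbitrarily small measure. Hence it holds if $f$ is approximately differentiable almost everywhere. For $f\in BV(\Omega)$, the field $\nabla f$ is the density of the absolutely continuous part of $Df$.

\begin{thm}[Asymptotic behavior of minima]\label{thm:limit}
Let $f\in L^2(\Omega)$ be differentiable in measure.
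\begin{enumerate}
\item[(1)] \emph{(Estimate from below).} We have
$\liminf_{\ep\to0^+}\om^{-2}m(\ep,f)\ge c_0\int_\Omega|\nabla f|^{4/5}$.
In particular, (\ref{formula}) holds if the integral diverges.
\item[(2)] \emph{(Case of equality).} If the integral is finite, then (\ref{formula}) holds if and only if both the following conditions are satisfied:
\begin{gather}
\lim_{t\to0^+}t^{4/5}\,\cD(f,\nabla f;t)=0,\label{condD}\\
\lim_{r\to0^+}\mu_1(f,r)/b(r)=0.\label{condB}
\end{gather}
\end{enumerate}
\end{thm}

\begin{cor}[Forcing terms of bounded variation]\label{cor:BV}
\mbox{}
\begin{enumerate}
\item[(1)] For $f\in BV(\Omega)\cap L^2(\Omega)$, formula (\ref{formula}) is equivalent to (\ref{condB}). It holds for every $f\in BV(\Omega)\cap L^6(\Omega)$ and for every $f\in H^1(\Omega)$.
\item[(2)] If $d\ge2$, there exists $f\in W^{1,1}(\Omega)$ that belongs to $L^p(\Omega)$ for all $p<6$ and satisfies $\limsup_{\ep\to0^+}\om^{-2}m(\ep,f)=+\infty$.
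\end{enumerate}
\end{cor}

We turn to minimizers. For $V>0$ let $S_V(t):=2V\lfloor(t+V)/(2V)\rfloor$ be the rounding of $t$ to the nearest multiple of $2V$, and let $S_0:=0$. To a scalar or vector slope $P$ we associate the half-height
\[
V(P):=\left(24|P|^2/\beta^2\right)^{1/5}.
\]

\begin{thm}[Staircasing in any dimension]\label{thm:stairs}
Let $f\in L^2(\Omega)$ be differentiable in measure, and assume that (\ref{formula}) holds with a finite limit. Let $u_\ep\in H^2(\Omega)$ satisfy $\PMF_\ep(f,u_\ep)=m(\ep,f)+o(\om^2)$. Set $y_\ep:=(u_\ep-f)/\om$ and $V_x:=V(\nabla f(x))$.
\begin{enumerate}
\item[(1)] \emph{(Distribution of the phase).} For every bounded continuous $\phi:\R\to\R$, the functions $\phi(y_\ep)$ converge weakly* in $L^\infty(\Omega)$ to $x\mapsto\frac12\int_{-1}^1\phi(\theta V_x)\,d\theta$.
\item[(2)] \emph{(Planar staircases).} As a function of $(x,z)$,
\[
\frac{u_\ep(x+\om z)-u_\ep(x)}{\om}-S_{V_x}\big(\nabla f(x)\cdot z-y_\ep(x)\big)
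\]
tends to $0$ in measure on compact subsets of $\Omega\times\R^d$.
\end{enumerate}
\end{thm}

In dimension one we obtain stronger conclusions. Recall that \emph{strict} convergence means convergence in $L^1$ together with convergence of the total variations. \emph{Locally strict} convergence on $\R$ means strict convergence on every bounded interval whose endpoints are not jump points of the limit.

\begin{thm}[Blow-up at a given point]\label{thm:BU}
Let $\Omega=(0,1)$ and $f\in L^2(\Omega)$, and let $u_\ep$ be minimizers. Assume that $x_\ep\to x_0\in(0,1)$, $k_\ep\in\R$ and $M\in\R$ are such that
\[
g_\ep(t):=\frac{f(x_\ep+\om t)-k_\ep}{\om}\to Mt\qquad\text{in }L^2_{\rm loc}(\R).
\]
Then every sequence $\ep_n\to0^+$ has a subsequence along which the functions $w_\ep(t):=(u_\ep(x_\ep+\om t)-k_\ep)/\om$ converge locally strictly to $S_{V(M)}(Mt-\theta)+\theta$, for some $\theta$ with $|\theta|\le V(M)$.
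\end{thm}

The assumption holds with $x_\ep=x_0$ at every point where $f$ is differentiable. It holds for every family $x_\ep\to x_0$ if $f\in C^1$, which is the case of \cite[Theorem~2.9]{GP1}.

For $f\in BV((0,1))$, let $D^\pm f$ be the positive and negative parts of $Df$. We lift them to measures $\Gamma^\pm$ on the completed graph of $f$ by setting
\[
\int\varphi\,d\Gamma^\pm:=\int_{(0,1)}\int_0^1\varphi\big(x,(1-t)f(x^-)+tf(x^+)\big)\,dt\,dD^\pm f(x).
\]

\begin{thm}[Convergence of minimizers to the forcing term]\label{thm:strict}
Let $\Omega=(0,1)$ and $f\in BV(\Omega)$, and let $u_\ep$ be minimizers.
\begin{enumerate}
\item[(1)] \emph{(Strict convergence).} There is $C=C(\beta,f)$ such that, for $\ep$ small,
\[
\int_0^1|u_\ep'|\,dx\le|Df|((0,1))+C\om.
\]
In particular $u_\ep\to f$ strictly.
\item[(2)] \emph{(Convergence as varifolds).} For every continuous function $\phi$ on $[0,1]\times\R\times[-\pi/2,\pi/2]$,
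\begin{multline*}
\lim_{\ep\to0^+}\int_0^1\phi(x,u_\ep,\arctan u_\ep')\sqrt{1+(u_\ep')^2}\,dx\\
=\int_0^1\phi(x,f,0)\,dx+\int\phi(\cdot,\cdot,\pi/2)\,d\Gamma^++\int\phi(\cdot,\cdot,-\pi/2)\,d\Gamma^-.
\end{multline*}
\end{enumerate}
\end{thm}

The limit varifold is the one found in \cite{P1} for the discrete model.

\section{Functional setting and one-dimensional estimates}\label{sec:1d}

From now on $\ep$ is small, and $c$, $C$ are positive constants independent of $\ep$. Along a sequence $\ep_n\to0^+$ we usually omit the index from $\ep$, $\om$, $\tau$. For a bounded interval $I$ and $w\in H^2(I)$, the rescaled functional is
\[
E_\ep(I,w):=\int_I\left\{\ep^6(w'')^2+\om^{-2}\log\left(1+(w')^2\right)\right\}dt.
\]
If $w\in BV(I)$ has a purely atomic derivative, we set $J(I,w):=\sum_{t\in I}|w(t^+)-w(t^-)|^{1/2}$. Otherwise $J(I,w):=+\infty$. We use the following known facts.

\begin{thm}[{\cite[Theorem~3.2 and Proposition~4.5]{GP1}}]\label{thm:GP}
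Let $\alpha_0:=16/\sqrt3$, $I=(t_1,t_2)$, and $\ep_n\to0^+$.
\begin{enumerate}
\item[(1)] If $w_n\to w$ in $L^2(I)$, then $\liminf E_{\ep_n}(I,w_n)\ge\alpha_0J(I,w)$. If moreover $E_{\ep_n}(I,w_n)\to\alpha_0J(I,w)<+\infty$, then $w_n\to w$ strictly.
\item[(2)] If $J(I,w)<+\infty$, there exist $w_n\to w$ in $L^2(I)$ with $E_{\ep_n}(I,w_n)\to\alpha_0J(I,w)$. The data $(w_n(t_1),w_n'(t_1),w_n(t_2),w_n'(t_2))$ can be prescribed, provided that they converge to $(w(t_1^+),0,w(t_2^-),0)$.
\item[(3)] Assume that, on every bounded interval, $w:\R\to\R$ minimizes $\alpha_0J+\beta\int(w-Mt)^2$ with respect to its own boundary values. Then $w(t)=S_{V(M)}(Mt-\theta)+\theta$ almost everywhere, with $|\theta|\le V(M)$.
\end{enumerate}
\end{thm}

\begin{lemma}[Energy controls variation]\label{lem:TV}
Let $w\in H^2(I)$ and $E:=E_\ep(I,w)$.
\begin{enumerate}
\item[(1)] We have $\int_I\min\{|w'|,1/\ep\}\le C\ep E+C\om(|I|E)^{1/2}$.
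\item[(2)] If $|I|>\ep^2E$, then $\|w'\|_\infty\le\ep^{-1}+\ep^{-2}E$ and
\[
\int_I|w'|\le E^2+C\ep E+C\om(|I|E)^{1/2}.
\]
\item[(3)] There is $c_*=c_*(\Omega)>0$ with the following property. If $\ep^{3/2}\le|I|\le\operatorname{diam}(\Omega)/\om$ and $\int_I|w'|>|I|^{-2/3}/4$, then $|I|^{1/3}E>c_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
By distinguishing $|p|\le1$ from $|p|>1$ one finds
\[
\min\{|p|,1/\ep\}\le C\big(\log(1+p^2)\big)^{1/2}+C(\ep L)^{-1}\log(1+p^2).
\]
This gives (1).

The set $T:=\{|w'|>1/\ep\}$ has measure at most $\ep^2E$. In case (2), the function $(|w'|-1/\ep)^+$ thus vanishes somewhere, and so it is bounded by $\int_T|w''|\le\ep^{-2}E$. Its integral is then at most $E^2$, and (2) follows from (1).

Finally, let $t:=|I|$ be as in (3), and assume that $E\le c_*t^{-1/3}$ with $c_*<1$. Then $\ep^2E<t$, and (2) gives
\[
t^{2/3}\int_I|w'|\le c_*^2+Cc_*\ep t^{1/3}+Cc_*^{1/2}\om t.
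\]
Since $\ep t^{1/3}$ and $\om t$ are bounded, this is less than $1/4$ if $c_*$ is small.
\end{proof}

\begin{rmk}\label{rmk:sat}
Assume that $m(\ep,f)=o(\om^{5/2})$. Along a suitable sequence, on almost every line parallel to a coordinate axis, minimizers converge to $f$ in $L^2$ and their rescalings by the factor $1/\om$ have $E=o(\om^{-1/2})$. By Lemma~\ref{lem:TV}(2), the variation of the minimizers on these lines tends to $0$. Hence $f$ is constant.
\end{rmk}

The next lemma is the case $p=1$, $\gamma=-4/3$ of \cite[Theorem~2.2]{BSVY} on the line. We include a short proof.

\begin{lemma}[Weak-type inequality]\label{lem:weak}
Let $k\in L^1(\R)$ be nonnegative with compact support, and let $\sigma>0$. Let $W$ be the set of pairs $t<t'$ with $(t'-t)^{1/3}\int_t^{t'}k>\sigma$. Then
\[
\iint_W(t'-t)^{-7/3}\,dt\,dt'\le\frac{12}{\sigma}\int_\R k.
\]
\end{lemma}

\begin{proof}
Take $t_0$ to the left of the support. As long as $\int_{t_i}^\infty k>0$, define $t_{i+1}=t_i+l_i$ by $l_i^{1/3}\int_{t_i}^{t_{i+1}}k=\sigma/2$. The $l_i$ are bounded from below, so the process stops at some $t_N$. Put $l_{-1}=l_N=+\infty$.

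If $(t,t')\in W$, then $[t,t']$ contains some $t_i$. Moreover $t'-t\ge\min\{l_{i-1},l_i\}$, since otherwise $(t'-t)^{1/3}\int_t^{t'}k\le\sigma/2+\sigma/2$. For a given $i$, such pairs contribute $3\min\{l_{i-1},l_i\}^{-1/3}$ at most. The total is at most $6\sum l_i^{-1/3}=12\sigma^{-1}\int k$.
\end{proof}

\begin{lemma}[Connection to zero]\label{lem:cut}
Let $K\ge1$, $1\le\Lambda\le K/\om$, $|p_0|\le\Lambda$, $|p_1|\le K$, and $\delta:=\ep^2\Lambda^{1/2}$. There exists $w\in H^2((0,\delta))$, vanishing near $\delta$, such that $w(0)=p_0$, $w'(0)=p_1$, and
\[
E_\ep((0,\delta),w)+\int_0^\delta w^2\le C_K\Lambda^{1/2}.
\]
\end{lemma}

\begin{proof}
As in \cite[Lemma~6.3]{GP1}, we use a transition of length $\delta$. Take $w(t):=(p_0+p_1t)\chi(t/\delta)$, with a fixed cut-off $\chi$ equal to $1$ near $0$. Then $|w^{(j)}|\le C_K\Lambda\delta^{-j}$ for $j=0,1,2$. Each of the three integrands is therefore at most $C_K\ep^{-2}$.
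\end{proof}

\begin{lemma}[Weighted calibration]\label{lem:cal}
Let $a>0$, $M\ne0$ and $R>0$. Set $V:=V(a^{1/4}M)$, $H:=V/|M|$, and
\begin{gather*}
\kappa:=\tfrac53\beta V^2=c_0a^{1/5}|M|^{4/5},\\
\Phi(y):=\frac1M\int_0^y(\kappa-\beta r^2)^+\,dr,\qquad
\psi(t):=\frac{(R-|t|)^+}{R^2}.
\end{gather*}
Let $\ep_n\to0^+$ and $w_n\in H^2((-R,R))$, and let $g_n(t)\to Mt$ in measure in $(-R,R)$. Set
\begin{multline*}
X_n:=\int\psi\left\{a\ep^6(w_n'')^2+\om^{-2}\log\left(1+(w_n')^2\right)+\beta(w_n-g_n)^2\right\}dt\\
+\int\psi'\,\Phi(w_n-g_n)\,dt-\kappa.
\end{multline*}
Then $\liminf X_n\ge0$. If $X_n\to0$, then every subsequence has a further subsequence along which $w_n\to S_V(Mt-\theta)+\theta$ in measure in $\{|t|<R-3H\}$, for some $\theta\in\R$.
\end{lemma}

\begin{proof}
We may assume that $M>0$ and, passing to a subsequence, that $X_n$ has a finite limit $X$. Since $\Phi$ is bounded, $E_\ep(I,w_n)$ and $\|w_n-g_n\|_{L^2(I)}$ are bounded for every interval $I\Subset(-R,R)$. Thus $w_n$ is bounded in measure, and by Lemma~\ref{lem:TV} it is bounded in $BV(I)$. Along a subsequence, $w_n\to w$ in $L^2_{\rm loc}$. Put $y:=w-Mt$.

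We apply Theorem~\ref{thm:GP}(1) to the functions $a^{-1/2}w_n(a^{1/2}t)$. It shows that the integral over $I$ of the first two terms in braces has liminf at least $\alpha J(I,w)$, where
\[
\alpha:=a^{1/4}\alpha_0=\frac{4\sqrt2\,\beta V^{5/2}}{3M}.
\]
We use this on the superlevel sets of $\psi$. By Fatou's lemma,
\[
X\ge\alpha\sum\psi\,|[y]|^{1/2}+\int\psi\,\beta y^2+\int\psi'\,\Phi(y)-\kappa,
\]
where $[\,\cdot\,]$ denotes the jump and the sum runs over the jump points. The diffuse part of the derivative of $\Phi(y)$ is $-(\kappa-\beta y^2)^+dt$, and $\int\psi=1$. An integration by parts therefore gives
\begin{equation}\label{excess}
X\ge\sum\psi\left(\alpha|[y]|^{1/2}-[\Phi(y)]\right)+\int\psi\,(\beta y^2-\kappa)^+.
\end{equation}

Among intervals of length $2r$, the increment of $\Phi$ is largest on $(-r,r)$. For $r\le\sqrt{5/3}\,V$ we have
\[
\frac{\Phi(r)-\Phi(-r)}{\sqrt{2r}}=\frac{\sqrt2\,\beta}{3M}\left(5V^2r^{1/2}-r^{5/2}\right)\le\alpha,
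\]
with equality only for $r=V$. For larger $r$ the numerator is constant. Hence every term of the sum in (\ref{excess}) is nonnegative, and it vanishes only for a jump from $-V$ to $V$. So $X\ge0$.

If $X=0$, all jumps of $y$ go from $-V$ to $V$, and $|y|\le\sqrt{5/3}\,V$. Since $y'=-M$ between jumps, every interval of length $3H$ contains a jump, and consecutive jumps are at distance $2H$. This is the required structure.
\end{proof}

\section{Vanishing order of minima (Theorem~\ref{thm:order})}\label{sec:order}

\subsection{Estimate from below}

To a function $u\in H^2(\Omega)$ we associate
\[
\sH:=\frac{\tau^2}{\om}D^2u,\quad
\sG:=\frac{\log(1+|\nabla u|^2)}{\om^2},\quad
y:=\frac{u-f}{\om},\quad
e:=|\sH|^2+\sG+\beta y^2,
\]
all extended by $0$ outside $\Omega$. Thus $\int e=\om^{-2}\PMF_\ep(f,u)$. For a unit vector $\xi$ and $K\ge0$ we set $\sH_\xi:=\sH\xi\cdot\xi$ and
\[
A(\xi,K):=\Big\{x\in\Omega:\int_{-1}^1e(x+\om t\xi)\,dt\ge K\Big\}.
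\]
For almost every $x$, the slice $w(t):=u(x+\om t\xi)/\om$ is an $H^2$ function on an interval. It satisfies $\ep^6(w'')^2=\sH_\xi^2$ and $\om^{-2}\log(1+(w')^2)\le\sG$.

Given a field $P$ and an interval $I\subseteq(0,+\infty)$, let $\Theta_\ep(I)$ be the integral of $|z|^{-d-4/3}$ over the pairs $(x,z)$ such that $x\in\Omega$, $x+\om z\in\Omega$, $|z|\in I$, and
\begin{equation}\label{badpair}
\left|\om^{-1}\Delta_{\om z}f(x)-P(x)\cdot z\right|>|z|^{-2/3}.
\end{equation}
The change of variable $x'=x+\om z$ shows that
\begin{equation}\label{ThetaD}
\Theta_\ep((0,+\infty))=\lambda^{4/5}\,\cD(f,P;\lambda).
\end{equation}

\begin{lemma}\label{lem:Theta}
Let $u\in H^2(\Omega)$, and let $\eta\in[\ep^{3/2},1]$ or $\eta=+\infty$. Then
\begin{multline*}
C^{-1}\Theta_\ep((0,\eta))\le
\int_{\{4|P|>\eta^{-5/3}\}}|P|^{4/5}
+\frac1{\om^2}\int_0^\tau\mu_1(f,r)^2\,\frac{dr}r\\
+\int_{\{4|y|>\eta^{-2/3}\}}y^2
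+\int_{S^{d-1}}\int_{A(\xi,c_*\eta^{-1/3})}\left(\sH_\xi^2+\sG\right)dx\,d\xi,
\end{multline*}
where $C$ depends only on $\Omega$, and negative powers of $+\infty$ are $0$.
\end{lemma}

\begin{proof}
The pairs with $4|P(x)|>|z|^{-5/3}$ give the first term, after integration in $z$. All other pairs in (\ref{badpair}) satisfy $\om^{-1}|\Delta_{\om z}f(x)|>\frac34|z|^{-2/3}$. For these we have
\[
|z|^{-d-4/3}\le2\om^{-2}|\Delta_{\om z}f(x)|^2|z|^{-d},
\]
so those with $|z|<\ep^{3/2}$ give the second term. The pairs for which $4|y(x)|$ or $4|y(x+\om z)|$ exceeds $|z|^{-2/3}$ give the third term.

The remaining pairs have $z=t\xi$ with $\ep^{3/2}\le t<\eta$, and $\om^{-1}|\Delta_{\om z}u(x)|>t^{-2/3}/4$. By Lemma~\ref{lem:TV}(3),
\[
t^{1/3}\int_0^t\left(\sH_\xi^2+\sG\right)(x+\om r\xi)\,dr>c_*.
\]
In particular, the whole segment $[x,x+\om z]$ lies in $A:=A(\xi,c_*\eta^{-1/3})$. We apply Lemma~\ref{lem:weak} to $(\sH_\xi^2+\sG)\one_A$ on each line with direction $\xi$. Integration over the lines and over $\xi$ gives the last term.
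\end{proof}

We also use Marchaud's inequality, which holds in bounded Lipschitz domains \cite{JS}:
\[
\mu_1(f,r)\le Cr\Big(\|f\|_2+\int_r^1\mu_2(f,\varrho)\,\varrho^{-2}\,d\varrho\Big)\qquad\forall r\in(0,1).
\]
Since $b(\varrho)\le(\varrho/r)^{2/5}b(r)$ for $\varrho\ge r$, it implies that
\begin{equation}\label{Marchaud}
\limsup_{r\to0^+}\frac{\mu_1(f,r)^2}{b(r)^s}\le C\limsup_{r\to0^+}\frac{\mu_2(f,r)^2}{b(r)^s}.
\end{equation}

Now let $N:=\limsup\om^{-s}m(\ep,f)$, and let $u$ be a minimizer. Then
\[
\mu_2(f,\tau)\le4\|f-u\|_2+\tau^2\|D^2u\|_2\le Cm(\ep,f)^{1/2}.
\]
As $b(\tau)$ is comparable with $\om$, (\ref{Marchaud}) bounds the second term of $\mathcal R_s(f)$ by $CN$. Next, (\ref{ThetaD}) and Lemma~\ref{lem:Theta} with $P=0$ and $\eta=+\infty$ give
\[
\lambda^q\cD(f;\lambda)=\om^{2-s}\Theta_\ep((0,+\infty))
\le\frac{C}{\om^s}\Big(m(\ep,f)+\int_0^\tau\mu_1(f,r)^2\,\frac{dr}r\Big).
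\]
Since $\int_0^\tau b(r)^s\,dr/r\le Cb(\tau)^s$, the first term of $\mathcal R_s(f)$ is also at most $CN$.

\subsection{Estimate from above}

The function $p\mapsto(\log(1+p^2))^{1/2}$ is increasing on $[0,+\infty)$. It is also subadditive, because its ratio to $p$ decreases. Hence the square root of the integrand in (\ref{PMF}) is subadditive in the pair $(f,u)$, and
\begin{equation}\label{triangle}
m(\ep,f+g)^{1/2}\le m(\ep,f)^{1/2}+m(\ep,g)^{1/2}.
\end{equation}
Testing with $u=0$ gives also $m(\ep,g)\le\beta\|g\|_2^2$. We split $f$ into pieces and estimate them separately.

\paragraph{\textmd{\textit{Dyadic decomposition}}}

Consider the dyadic cubes $Q$ that meet $\Omega$ and have side $\ell_Q\in[\tau,1]$. By convexity, $Q^*:=3Q\cap\Omega$ has measure at least $c\ell_Q^d$. Let $f_Q$ be a median of $f$ on $Q^*$. If $\ell_Q<1$, let $\widehat Q$ be the parent of $Q$ and $a_Q:=f_Q-f_{\widehat Q}$. In $\Omega$ we have
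\[
f=\sum_{\ell_Q=1}f_Q\one_Q+\sum_{\ell_Q<1}a_Q\one_Q+f_*,
\]
where $f_*=f-f_Q$ on each cube $Q$ of the finest generation. For $x$ in such a cube, $|f(x)-f(x')|\ge|f_*(x)|$ for at least half of the points $x'\in Q^*$. Convexity also gives $\mu_1(f,kr)\le k\mu_1(f,r)$ for positive integers $k$. It follows that
\begin{equation}\label{up1}
m(\ep,f_*)\le\beta\|f_*\|_2^2\le C\mu_1(f,\tau)^2.
\end{equation}

Similarly, $|f(x)-f(x')|\ge|a_Q|$ on at least one quarter of $Q^*\times\widehat Q^*$. After discarding the pairs that are too close, we are left with a set of measure at least $c\ell_Q^{2d}$ on which also $c\ell_Q\le|x-x'|\le C\ell_Q$. These sets have bounded overlap. Therefore, for every $t>0$ and every side $\ell<1$,
\begin{equation}\label{coeff}
\sum_{|a_Q|\ell_Q^{2/3}>t}\ell_Q^{d-4/3}\le C\,\cD(f;ct),
\qquad
\sum_{\ell_Q=\ell}a_Q^2\,\ell^d\le C\mu_1(f,\ell)^2.
\end{equation}

\paragraph{\textmd{\textit{Smoothing of one cube}}}

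For $0<\delta\le\ell_Q$ let $T_Q:=\{x\in Q:\dist(x,\partial Q)\le\delta\}$, so that $|T_Q|\le2d\delta\ell_Q^{d-1}$. Let $\chi$ be a smooth cut-off supported inside $Q$, equal to $1$ on $Q\setminus T_Q$, with $|D^k\chi|\le C\delta^{-k}$ for $k\le2$. The integrand of $\PMF_\ep(a\one_Q,a\chi)$ is at most
\begin{equation}\label{onecube}
C\left(\tau^4a^2\delta^{-4}+\log(1+a^2\delta^{-2})+a^2\right)\one_{T_Q}.
\end{equation}
For $\delta=\tau$ this is at most $C(a^2+L)\one_{T_Q}$. We use this choice for the unit cubes and for the cubes with $a_Q^2>L$. By (\ref{coeff}),
\begin{equation}\label{up2}
m\Big(\ep,\sum_{\ell_Q=1}f_Q\one_Q\Big)\le C_f\tau L,
\qquad
m\Big(\ep,\sum_{\ell_Q=\ell,\ a_Q^2>L}a_Q\one_Q\Big)\le C\frac\tau\ell\mu_1(f,\ell)^2.
\end{equation}

\paragraph{\textmd{\textit{Thresholding}}}

We divide the other cubes with $a_Q\ne0$ into the families
\[
\mathcal F_j:=\left\{Q:a_Q^2\le L,\ 2^j\lambda<|a_Q|\ell_Q^{2/3}\le2^{j+1}\lambda\right\},\qquad j\in\Z.
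\]
Put $f_j:=\sum_{\mathcal F_j}a_Q\one_Q$ and $N_j:=\sum_{\mathcal F_j}\ell_Q^{d-4/3}$. We claim that
\begin{equation}\label{up3}
m(\ep,f_j)\le C\min\{4^j,2^{j/2}\}\lambda^2N_j.
\end{equation}
The cubes containing a given point have distinct dyadic sides. Hence $f_j^2\le C4^j\lambda^2\sum_{\mathcal F_j}\ell_Q^{-4/3}\one_Q$, and testing with $u=0$ gives the bound with $4^j$.

For the other bound we smooth each $Q\in\mathcal F_j$ with $\delta_Q:=\tau|a_Q|^{1/2}L^{-1/4}\le\tau$. Then (\ref{onecube}) is at most $CL\one_{T_Q}$. By the pointwise subadditivity,
\[
m(\ep,f_j)\le CL\int\Big(\sum_{\mathcal F_j}\one_{T_Q}\Big)^2.
\]
If $Q'\subseteq Q$ belong to $\mathcal F_j$ and $\ell_Q=2^i\ell_{Q'}$, then $\delta_Q\le C2^{-i/3}\delta_{Q'}$. Consequently
\[
|T_Q\cap T_{Q'}|\le2d\delta_Q\ell_{Q'}^{d-1}\le C2^{-i/3}\delta_{Q'}\ell_{Q'}^{d-1}.
\]
Each $Q'$ has at most one such ancestor for each $i$. Expanding the square, we get
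\[
m(\ep,f_j)\le CL\sum_{\mathcal F_j}\delta_Q\ell_Q^{d-1}
=C\lambda^{3/2}\sum_{\mathcal F_j}|a_Q|^{1/2}\ell_Q^{d-1}\le C2^{j/2}\lambda^2N_j.
\]

\paragraph{\textmd{\textit{Conclusion}}}

From (\ref{triangle}), (\ref{up1}), (\ref{coeff}), (\ref{up2}) and (\ref{up3}) we obtain
\begin{multline*}
m(\ep,f)^{1/2}\le C\lambda\sum_{j\in\Z}\min\{2^j,2^{j/4}\}\,\cD(f;c2^j\lambda)^{1/2}\\
+C\sum_{i\ge0}2^{-i/2}\mu_1(f,2^i\tau)+C_f(\tau L)^{1/2}.
\end{multline*}
Assume that $\mathcal R_s(f)<+\infty$. Since $\cD(f;t)\le C\|f\|_2^2\,t^{-2}$ and $\mu_1\le2\|f\|_2$, the functions $t^q\cD(f;t)$ and $\mu_1(f,r)^2/b(r)^s$ are bounded on $(0,+\infty)$.

Divide by $\om^{s/2}=\lambda^{1-q/2}$. The terms of the two series are then dominated by multiples of $\min\{2^j,2^{j/4}\}2^{-jq/2}$ and of $2^{-i/2+is/5}$. These are summable because $1/2<q<2$ and $s<5/2$. Moreover $\tau L=o(\om^s)$. We can thus take the limsup term by term, and find $\limsup\om^{-s}m(\ep,f)\le C\mathcal R_s(f)$.
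\qed

\section{Asymptotic behavior of minima and staircasing}

\subsection{Estimate from below and absence of concentration}

Let $f$ be differentiable in measure, let $\ep_n\to0^+$, and let $u_n\in H^2(\Omega)$. We use the notation of section~\ref{sec:order} with an index $n$, and assume that $\int e_n$ is bounded.

Along a subsequence, $\sG_n+\beta y_n^2$ and $(\sH_n:\Xi)^2$ converge weakly* as measures on $\overline\Omega$, for all symmetric matrices $\Xi$. Let $\rho(x)$ and $\sA(x)[\Xi]$ be the densities of the absolutely continuous parts of the limits. Then $\sA(x)$ is a nonnegative quadratic form on symmetric matrices. The absolutely continuous part of the limit of $e_n$ has density $\tr\sA+\rho$.

We call a unit vector $\xi$ \emph{generic} if $\nabla f\cdot\xi\neq0$ almost everywhere in $\{\nabla f\ne0\}$. By Fubini's theorem, almost every $\xi$ is generic. Where $\nabla f\cdot\xi\ne0$ we set
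\[
a_\xi:=|\nabla f|^4/|\nabla f\cdot\xi|^4.
\]

\begin{prop}\label{prop:conc}
We have $\tr\sA+\rho\ge c_0|\nabla f|^{4/5}$ almost everywhere. If in addition $\int e_n\to c_0\int|\nabla f|^{4/5}$, then the following statements hold.
\begin{enumerate}
\item[(1)] The limit measures are absolutely continuous, and $\tr\sA+\rho=c_0|\nabla f|^{4/5}$. Moreover $a_\xi\sA[\xi\otimes\xi]=\tr\sA$ where $\nabla f\cdot\xi\ne0$.
\item[(2)] The sequence $y_n^2$ is equi-integrable.
\item[(3)] Let $\xi_n\to\xi$, $K_n\to+\infty$, and $A_n:=A_n(\xi_n,K_n)$. Then $\int_{A_n}\sH_{n,\xi_n}^2\to0$. If $\xi$ is generic, then also $\int_{A_n}\sG_n\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\xi_n$, $K_n$, $A_n$ be as in (3), and let $B_n\subseteq\Omega$ with $|B_n|\to0$. Along a subsequence, the functions $\sH_{n,\xi_n}^2\one_{A_n}$, $\sG_n\one_{A_n}$ and $\beta y_n^2\one_{B_n}$ converge weakly* as measures. Call $\delta_1,\delta_2,\delta_3$ the densities of the absolutely continuous parts of the limits. We claim that, almost everywhere,
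\begin{equation}\label{defect}
a\left(\sA[\xi\otimes\xi]-\delta_1\right)+\rho-\delta_2-\delta_3\ge c_0a^{1/5}|\nabla f\cdot\xi|^{4/5}\qquad\forall a>0.
\end{equation}

By continuity it suffices to treat a fixed rational $a$. The left-hand side is the density of the absolutely continuous part of the limit of
\[
\widetilde e_n:=\left(a\sH_{n,\xi_n}^2+\sG_n\right)\one_{\Omega\setminus A_n}+\beta y_n^2\one_{\Omega\setminus B_n}.
\]
Fix a nonnegative $\varphi\in C_c(\Omega)$, and let $R$, $\psi$ be as in Lemma~\ref{lem:cal}. By the uniform continuity of $\varphi$,
\begin{equation}\label{average}
\lim_n\int\varphi\,\widetilde e_n=\lim_n\int\varphi(x)\int\psi(t)\,\widetilde e_n(x+\om t\xi_n)\,dt\,dx.
\end{equation}
If the segment $x+\om[-R,R]\xi_n$ meets $A_n$, then $\int_{-R-1}^{R+1}e_n(x+\om t\xi_n)\,dt\ge K_n$. The set of such $x$ has measure $O(1/K_n)$. Let $f_n$ be equal to $u_n$ in $B_n$ and to $f$ elsewhere, and put
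\[
w_n(t):=\frac{u_n(x+\om t\xi_n)-f(x)}\om,\qquad
g_n(t):=\frac{f_n(x+\om t\xi_n)-f(x)}\om.
\]
Then $g_n(t)\to t\,\nabla f(x)\cdot\xi$ in measure with respect to $(x,t)$.

Along a further subsequence, for almost every $x\in\operatorname{supp}\varphi$, the segment eventually avoids $A_n$ and $g_n$ converges in measure with respect to $t$. If $M:=\nabla f(x)\cdot\xi\ne0$, Lemma~\ref{lem:cal} shows that the inner integral in (\ref{average}) has liminf at least
\[
\left(c_0a^{1/5}|M|^{4/5}-2\|\Phi\|_\infty/R\right)^+.
\]
We apply Fatou's lemma and then let $R\to+\infty$, using monotone convergence. Since $\varphi$ is arbitrary, (\ref{defect}) follows.

Now take $a=1$, drop the $\delta_i$, and let $\xi$ range over a countable dense set. At almost every point where $\nabla f\ne0$, with $\zeta:=\nabla f/|\nabla f|$, we obtain
\[
\tr\sA+\rho\ge\sA[\zeta\otimes\zeta]+\rho\ge c_0|\nabla f|^{4/5}.
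\]
This is the first assertion.

Assume that $\int e_n\to c_0\int|\nabla f|^{4/5}$. Then the limit of $e_n$ is exactly $c_0|\nabla f|^{4/5}dx$. So all limit measures above are absolutely continuous, and they vanish on $\{\nabla f=0\}$. Elsewhere $\tr\sA=\sA[\zeta\otimes\zeta]$, which forces $\sA[\Xi]=(\Xi\zeta\cdot\zeta)^2\tr\sA$. This proves (1).

Where $\nabla f\cdot\xi\ne0$, the choice $a=a_\xi(x)$ in (\ref{defect}) gives $\delta_1=\delta_2=\delta_3=0$. Where $\nabla f\cdot\xi=0$, we have $\delta_1\le\sA[\xi\otimes\xi]=0$. Thus $\delta_1=0$ in every case, and $\delta_2=\delta_3=0$ if $\xi$ is generic. This holds for every subsequence and every choice of $B_n$, and (2) and (3) follow.
\end{proof}

The first assertion, applied to minimizers, proves statement~(1) of Theorem~\ref{thm:limit}.

\subsection{Necessity in statement (2) of Theorem~\ref{thm:limit}}

Assume (\ref{formula}), and let $u_n$ be minimizers for an arbitrary sequence $\ep_n\to0^+$. We may pass to subsequences, so Proposition~\ref{prop:conc} applies.

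\paragraph{\textmd{\textit{Proof of (\ref{condB})}}}

Let $h_n=\om t_n\xi_n$ with $0<t_n\le\ep^{3/2}$ and $\xi_n\to\xi$. By (\ref{Marchaud}), it suffices to show that
\[
\om^{-1}\Delta_{h_n}^2f=\om^{-1}\Delta_{h_n}^2u_n-\Delta_{h_n}^2y_n
\]
tends to $0$ in $L^2$ norm. It tends to $0$ in measure, because $f$ is differentiable in measure and $|h_n|=o(\om)$. Since $y_n^2$ is equi-integrable, we only need the equi-integrability of $U_n:=\om^{-2}|\Delta_{h_n}^2u_n|^2$.

Let $E$ be the energy $E_\ep$ of the slice $u_n(x+\om t\xi_n)/\om$ on $(0,2t_n)$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{second}
U_n(x)\le2t_n^3\ep^{-6}\int_0^{2t_n}\sH_{n,\xi_n}^2(x+\om t\xi_n)\,dt.
\end{equation}
Fix $K>0$. Where $E<K$ we have $U_n\le C_K$. This follows from (\ref{second}) if $2t_n\le\ep^2E$, and from Lemma~\ref{lem:TV}(2) otherwise.

Where $E\ge K$, the segment $[x,x+2h_n]$ lies in $A_n(\xi_n,K)$. By (\ref{second}), the integral of $U_n$ over these points is at most $4\int_{A_n(\xi_n,K)}\sH_{n,\xi_n}^2$. By Proposition~\ref{prop:conc}(3), the limsup in $n$ of this quantity tends to $0$ as $K\to+\infty$. Hence $U_n$ is equi-integrable.

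\paragraph{\textmd{\textit{Proof of (\ref{condD})}}}

Take $P=\nabla f$ in (\ref{ThetaD}). For fixed $z$, the set of points $x$ satisfying (\ref{badpair}) has vanishing measure. By dominated convergence, $\Theta_\ep([\eta,+\infty))\to0$ for every $\eta>0$. The same is then true for some sequence $\eta_n\to0$ with $\eta_n\ge\ep^{3/2}$.

We apply Lemma~\ref{lem:Theta} with $\eta=\eta_n$. The first term tends to $0$ because $|\nabla f|^{4/5}$ is integrable. The second does so by (\ref{condB}), and the third by Proposition~\ref{prop:conc}(2). The fourth tends to $0$ by Proposition~\ref{prop:conc}(3) and dominated convergence in $\xi$.
\qed

\subsection{Sufficiency in statement (2) of Theorem~\ref{thm:limit}}

We start with a criterion for (\ref{condD}), based on a pointwise inequality in the style of P.~Haj{\l}asz \cite{Haj}.

\begin{lemma}\label{lem:Haj}
Let $G\ge0$ with $\int_\Omega G^{4/5}<+\infty$. Assume that
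\[
|f(x)-f(x')|\le|x-x'|\big(G(x)+G(x')\big)
\]
for all $x,x'$ outside a null set. Then $f$ is differentiable in measure, $|\nabla f|\le2G$, and (\ref{condD}) holds. This applies to every $f\in BV(\Omega)$.
\end{lemma}

\begin{proof}
On $\{G\le k\}$ the function $f$ agrees almost everywhere with a $2k$-Lipschitz function. This gives the first two claims.

In (\ref{ThetaD}) with $P=\nabla f$, for fixed $z$, the measure of the set of points $x$ satisfying (\ref{badpair}) tends to $0$. At these points $3G(x)+G(x+\om z)>|z|^{-5/3}$, so the measure is at most $2|\{4G>|z|^{-5/3}\}|$. The integral of this bound against $|z|^{-d-4/3}dz$ is $C\int G^{4/5}$. Dominated convergence gives (\ref{condD}).

If $f\in BV(\Omega)$, extend it to $BV(\R^d)$. The pointwise inequality holds with $G$ equal to a multiple of the maximal function of $|Df|$ (see the proof of \cite[Theorem~5.34]{AFP}). This function is in weak $L^1$, hence in $L^{4/5}(\Omega)$.
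\end{proof}

\paragraph{\textmd{\textit{Piecewise linear forcing terms}}}

Let $g:=\sum_i(P_i\cdot x)\one_{Q_i}$, with finitely many disjoint cubes $Q_i\subseteq\Omega$ and vectors $P_i\neq0$. We claim that
\begin{equation}\label{affine}
\limsup_{\ep\to0^+}\om^{-2}m(\ep,g)\le c_0\int_\Omega|\nabla g|^{4/5}.
\end{equation}
Fix $i$, write $P_i=M\xi$ with $M=|P_i|$, and put $V:=V(M)$ and $k:=\sqrt{6V}$. In the staircase $S_V(Mt)$, replace each jump by a cubic with horizontal tangents at the ends of an interval of length $k\ep^2$. Call $v$ the result. Each transition has energy $E_\ep$ at most
\[
48V^2k^{-3}+4k+o(1)=\alpha_0\sqrt{2V}+o(1).
\]
Including the fidelity term, the mean energy over a period is therefore at most
\[
\frac{\alpha_0M}{\sqrt{2V}}+\frac{\beta V^2}3+o(1)=\frac53\beta V^2+o(1)=c_0M^{4/5}+o(1).
\]
In $Q_i$ we take $u(x):=\chi(x)\,\om\,v(x\cdot\xi/\om)$, where $\chi$ is the cut-off of section~\ref{sec:order} with $\delta=\tau$. We have $|u|\le C$, $|\nabla u|\le C/\tau$ and $\tau^2|D^2u|\le CL^{1/2}$. Thus the layer where $\chi\ne1$ contributes $O(\tau L)=o(\om^2)$. Setting $u=0$ outside the cubes, we obtain (\ref{affine}).

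\paragraph{\textmd{\textit{Conclusion}}}

Let $f$ satisfy (\ref{condD}) and (\ref{condB}), and let $\eta>0$. Choose $g$ as above with $\int|\nabla f-\nabla g|^{4/5}\le\eta$. The function $g$ satisfies (\ref{condD}) by Lemma~\ref{lem:Haj}, and (\ref{condB}) because $\mu_1(g,r)^2=O(r)$. Now
\[
\cD(f-g;3t)\le\cD(f,\nabla f;t)+\cD(g,\nabla g;t)+\cD(0,\nabla f-\nabla g;t),
\]
and direct integration bounds the last term by $C\eta t^{-4/5}$. Hence $\mathcal R_2(f-g)\le C\eta$. From (\ref{triangle}), (\ref{affine}) and Theorem~\ref{thm:order} we conclude that
\[
\limsup_{\ep\to0^+}\frac{m(\ep,f)^{1/2}}\om\le\Big(c_0\int_\Omega|\nabla f|^{4/5}+c_0\eta\Big)^{1/2}+C\eta^{1/2}.
\]
Letting $\eta\to0^+$ and recalling statement~(1), we obtain (\ref{formula}).
\qed

\subsection{Forcing terms of bounded variation (Corollary~\ref{cor:BV})}

The equivalence in (1) follows from Theorem~\ref{thm:limit} and Lemma~\ref{lem:Haj}. Condition (\ref{condB}) is clear for $f\in H^1$. For $f\in BV\cap L^6$ it follows from H\"older's inequality:
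\[
\|\Delta_hf\|_2^2\le\|\Delta_hf\|_1^{4/5}\|\Delta_hf\|_6^{6/5}\le C|h|^{4/5}.
\]

For (2), let $\chi\ne0$ be a smooth function supported in the unit ball, and set
\[
f(x):=\sum_{k\ge k_0}k^32^{k/5}\sum_{i=1}^{n_k}\chi\big(2^k(x-x_{k,i})\big),
\qquad n_k:=\big\lceil k^{-5}2^{k(d-6/5)}\big\rceil.
\]
Since $d\ge2$, the volume $n_k2^{-kd}$ is comparable with $k^{-5}2^{-6k/5}$. For $k_0$ large we can thus choose the points so that the balls $B(x_{k,i},3\cdot2^{-k})$ are disjoint and contained in $\Omega$. Then
\[
\|\nabla f\|_1\le C\sum_kk^{-2},\qquad
\|f\|_p^p\le C\sum_kk^{3p-5}2^{k(p-6)/5},
\]
and both series converge if $p<6$. On the other hand $\mu_1(f,2^{1-k})^2\ge ck2^{-4k/5}$, while $b(2^{1-k})^2\le Ck^{3/5}2^{-4k/5}$. Hence $\mathcal R_2(f)=+\infty$, and Theorem~\ref{thm:order} concludes the proof.
\qed

\subsection{Staircasing in any dimension (Theorem~\ref{thm:stairs})}

We may argue along subsequences of an arbitrary sequence $\ep_n\to0^+$, so Proposition~\ref{prop:conc} applies. It shows that $y_n\to0$ in $L^2(\{\nabla f=0\})$, and both statements follow on this set. We now work in $\Omega':=\{\nabla f\ne0\}$.

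\paragraph{\textmd{\textit{Almost every slice converges to a staircase}}}

Fix a generic $\xi$ and a positive integer $R$, and consider
\[
h_n(x):=\int\psi(t)\,\sH_{n,\xi}^2(x+\om t\xi)\,dt,\qquad
k_n(x):=\int\psi(t)\left(\sG_n+\beta y_n^2\right)(x+\om t\xi)\,dt.
\]
These sequences are equi-integrable. For the term with $y_n^2$ this follows from Proposition~\ref{prop:conc}(2). In the other terms, the points outside $A_n(\xi,K)$ contribute at most $2K$. By Proposition~\ref{prop:conc}(3), the points of $A_n(\xi,K)$ contribute a function that is small in $L^1$ when $K$ and $n$ are large. Therefore $h_n\rightharpoonup\sA[\xi\otimes\xi]$ and $k_n\rightharpoonup\rho$ weakly in $L^1(\Omega)$.

For $x\in\Omega'$ we use Lemma~\ref{lem:cal} with $a=a_\xi(x)$ and $M=\nabla f(x)\cdot\xi$. Then $V=V_x$ and $\kappa=c_0|\nabla f(x)|^{4/5}$. Let $\Phi_x$ and $H_x$ be the corresponding $\Phi$ and $H$, and put
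\[
Y_n(x):=a_\xi(x)h_n(x)+k_n(x)-c_0|\nabla f(x)|^{4/5}+\int\psi'(t)\,\Phi_x\big(y_n(x+\om t\xi)\big)\,dt.
\]
This is at least the quantity $X_n$ of the lemma for the slice
\[
w_n(t):=\frac{u_n(x+\om t\xi)-f(x)}\om,
\]
with $g_n$ the analogous slice of $f$. Hence $\liminf Y_n\ge0$ almost everywhere.

Let $\Omega_j:=\{|\nabla f\cdot\xi|\ge1/j,\ |\nabla f|\le j\}$. On this set $a_\xi$ and $\Phi_x$ are uniformly bounded, and $\Phi_x$ depends continuously on $\nabla f(x)$ in the supremum norm. By the continuity of translations in $L^1$, for each $t$,
\[
\int_{\Omega_j}\Phi_x\big(y_n(x+\om t\xi)\big)\,dx-\int_{\Omega_j}\Phi_x\big(y_n(x)\big)\,dx\to0.
\]
Since $\int\psi'=0$, Proposition~\ref{prop:conc}(1) now gives $\int_{\Omega_j}Y_n\to0$. As $Y_n$ is bounded from below on $\Omega_j$ and has nonnegative liminf, it tends to $0$ in $L^1(\Omega_j)$.

Take a diagonal subsequence in $j$ and $R$, and apply the second part of Lemma~\ref{lem:cal}. For almost every $x\in\Omega'$ we obtain the following property.
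\begin{itemize}
\item[$(*)$] The slices $w_n$ are relatively compact for local convergence in measure on $\R$. Each limit point has the form $S_{V_x}(Mt-\theta)+\theta$, and the corresponding limit of $y_n(x+\om t\xi)$ is $S_{V_x}(Mt-\theta)-(Mt-\theta)$.
\end{itemize}

\paragraph{\textmd{\textit{Distribution of the phase}}}

The last function in $(*)$ has period $2H_x$, and on each period its values are uniformly distributed in $[-V_x,V_x]$. Hence, for every $T>0$,
\begin{multline*}
\limsup_n\left|\frac1T\int_0^T\phi\big(y_n(x+\om t\xi)\big)\,dt-\frac12\int_{-1}^1\phi(\theta V_x)\,d\theta\right|\\
\le2\|\phi\|_\infty\min\{1,2H_x/T\}.
\end{multline*}
The average in $t$ has the same weak* limit points as $\phi(y_n)$. Letting $T\to+\infty$ proves statement~(1).

\paragraph{\textmd{\textit{Planar staircases}}}

Put $v_n(x,z):=(u_n(x+\om z)-u_n(x))/\om$. Locally in measure we have
\begin{equation}\label{vn}
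v_n(x,z)=\nabla f(x)\cdot z-y_n(x)+y_n(x+\om z)+o(1).
\end{equation}
In particular, $v_n$ is locally bounded in measure. By $(*)$,
\[
\dist\big(v_n(x+\om r\xi,t\xi),2V_x\Z\big)=\dist\big(w_n(r+t)-w_n(r),2V_x\Z\big)\to0
\]
locally in measure with respect to $(x,r,t)$, for $x\in\Omega'$. We replace $x$ by $x-\om r\xi$ and use that $V_{x-\om r\xi}\to V_x$ in measure. This gives $\dist(v_n(x,t\xi),2V_x\Z)\to0$ locally in measure with respect to $(x,t)$. The conclusion does not depend on the subsequence and holds for almost every $\xi$. Therefore $\dist(v_n(x,z),2V_x\Z)\to0$ locally in measure with respect to $(x,z)$.

By statement~(1) and the continuity of translations, $|y_n(x+\om z)|\le V_x-\eta$ outside a set whose measure is locally small when $\eta$ is small and $n$ is large. Thus (\ref{vn}) shows that, outside a set of small measure, $v_n$ is close to a multiple of $2V_x$ whose distance from $\nabla f(x)\cdot z-y_n(x)$ is less than $V_x$. This multiple is $S_{V_x}(\nabla f(x)\cdot z-y_n(x))$.
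\qed

\section{Minimizers in dimension one}\label{sec:dim1}

\subsection{Blow-up at a given point (Theorem~\ref{thm:BU})}

The function $w:=w_\ep$ minimizes $E_\ep+\beta\int(w-g_\ep)^2$, with minimum at most $C\om^{-3}$. Fix $R\ge1$. The functions $g_\ep$ are bounded in $L^2((-R-3,R+3))$, and in this proof the constants may depend on this bound. Set
\[
\cE(r):=E_\ep((-r,r),w)+\int_{-r}^rw^2,
\]
so that $\cE(R+3)\le C\ep^{-3}$. We prove that $\cE(R)\le C$. This replaces the iteration in \cite[Proposition~6.5]{GP1}.

\paragraph{\textmd{\textit{A first improvement}}}

Among the disjoint layers of the form $\{r<|t|<r+\ep^{3/2}\}$ that fit into $\{R+2<|t|<R+3\}$, there is one that contributes at most $C\ep^{-3/2}$ to $\cE$. On this layer, interpolation gives
\[
\ep^3\int(w')^2\le C\int\left\{\ep^6(w'')^2+w^2\right\}\le C\ep^{-3/2}.
\]
We compare $w$ with $\chi w$, where $\chi$ is a cut-off at scale $\ep^{3/2}$ that vanishes for $|t|\le r$ and equals $1$ for $|t|\ge r+\ep^{3/2}$. On the layer, the quadratic terms for $\chi w$ are at most $C\ep^{-3/2}$. The logarithmic term is at most $C\om^{-2}\ep^{3/2}L=C\ep^{-1/2}$, by Jensen's inequality. Minimality then gives $\cE(R+2)\le C\ep^{-3/2}$.

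\paragraph{\textmd{\textit{Uniform bound}}}

It follows that $\cE'(r)\le\om^{-2}$ on a subset of $(R,R+2)$ of measure at least $1$. For almost every such $r$ we have $|w'(\pm r)|\le2$ and
\[
|w(\pm r)|\le\Lambda:=(1+\cE'(r))^{1/2}\le2/\om.
\]
We connect these data to zero inside $(-r,r)$ by Lemma~\ref{lem:cut}. By minimality, $\cE(r)\le C_1(1+\cE'(r))^{1/4}$.

If $\cE(R)\ge2C_1$, then $\cE'/\cE^4\ge1/(2C_1^4)$ on a set of measure at least $1$. Integrating over $(R,R+2)$ we get $3\cE(R)^3\le2C_1^4$. In either case $\cE(R)\le C$.

\paragraph{\textmd{\textit{Conclusion}}}

We finish as in \cite[Proposition~4.6]{GP1}. By Lemma~\ref{lem:TV}, along a subsequence $w_\ep\to w_0$ in $L^2_{\rm loc}$ and almost everywhere. By the bound on the logarithmic term, we may also assume that $w_\ep'\to0$ almost everywhere.

Take an interval $I$ whose endpoints are continuity points of $w_0$ at which both pointwise limits hold. By Theorem~\ref{thm:GP}(2), every competitor for $w_0$ in $I$ has a recovery sequence with the boundary data of $w_\ep$. Theorem~\ref{thm:GP}(1) then shows that $w_0$ minimizes the limit functional in $I$. Using $w_0$ itself as a competitor, we get $E_\ep(I,w_\ep)\to\alpha_0J(I,w_0)$. Hence the convergence is strict in $I$, and in every subinterval whose endpoints are not jump points. Such intervals $I$ exhaust $\R$, and Theorem~\ref{thm:GP}(3) identifies $w_0$.
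\qed

\subsection{Strict convergence (statement (1) of Theorem~\ref{thm:strict})}

We write $u:=u_\ep$ and $p:=u'$. Constants may depend on $\beta$ and $f$. Corollary~\ref{cor:BV} gives $m(\ep,f)\le C\om^2$. In particular $u_\ep\to f$ in $L^2$, and Lemma~\ref{lem:TV}(1) yields, after rescaling,
\begin{equation}\label{flat}
\int_{\{|p|<1/\ep\}}|p|\,dx\le C\om.
\end{equation}

\paragraph{\textmd{\textit{Pointwise bounds}}}

We claim that
\begin{equation}\label{Linfty}
\|u\|_\infty\le C,\qquad\|p\|_\infty\le CL^{1/4}/\tau.
\end{equation}
Let $\mathcal M(\ell)$ be the maximum of the energy (\ref{PMF}) of $u$ over subintervals of length $\ell$. Put $B:=6\beta\|f\|_\infty^2+1$, so that $\mathcal M(1)\le B$.

Assume that $\mathcal M(2\ell)\le2B\ell$, and let $I$ have length $\ell$. On each side of $I$, within distance $\ell$, we find either an endpoint of $(0,1)$ or a point where $\log(1+p^2)+\beta(u-f)^2\le2B$. At a point of the second kind, $|u|$ and $|p|$ are bounded by a constant $K\ge1$.

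Between the two points we replace $u$ by zero. At points of the second kind we use the connection of Lemma~\ref{lem:cut} with $\Lambda=K/\om$. In the original variables it has length $K^{1/2}\om^{5/2}/L$ and costs $C\om^{5/2}$. By minimality there is $C_1\ge1$ such that, if $\ell\ge C_1\om^{5/2}$,
\[
\mathcal M(\ell)\le C_1\om^{5/2}+6\beta\|f\|_\infty^2\ell\le B\ell.
\]
By induction, $\mathcal M(\ell)\le B\ell$ for some $\ell\in[C_1\om^{5/2},2C_1\om^{5/2}]$.

After rescaling, intervals of this length have length at least $\om^{3/2}$ and energy $E\le C\om^{-1/2}$. Since $\ep^2E\le C\om^{3/2}/L$, Lemma~\ref{lem:TV}(2) applies. It gives $|p|\le C\ep^{-2}\om^{-1/2}=CL^{1/4}/\tau$. It also shows that $u$ has bounded oscillation on each such interval. The mean of $(u-f)^2$ there is at most $B/\beta$, and (\ref{Linfty}) follows.

\paragraph{\textmd{\textit{A sign property}}}

Let $Z(x):=\beta\int_0^x(u-f)$. The Euler-Lagrange equation and the natural boundary conditions read
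\[
-\tau^4p''+\frac p{1+p^2}=Z,\qquad p'(0)=p'(1)=0,\qquad Z(0)=Z(1)=0.
\]
By (\ref{Linfty}), both $Z$ and $Z'$ are bounded. We claim that, for $\ep$ small,
\begin{equation}\label{sign}
pZ>0\quad\text{wherever}\quad|p|\ge1/\ep.
\end{equation}

The function $\mathcal H:=\tau^4(p')^2-\log(1+p^2)+2Zp$ satisfies $\mathcal H'=2Z'p$. Since $m(\ep,f)<\log2$, every connected component of $\{|p|>1\}$ has an endpoint where $|p|=1$. There $\mathcal H\ge-C$. On the component $u$ is monotone, so $\int|\mathcal H'|\le C\int|p|\le C$. Hence
\begin{equation}\label{Ham}
\mathcal H\ge-C\qquad\text{on }\{|p|>1\}.
\end{equation}

Suppose that (\ref{sign}) fails at $x_0$. By symmetry we may assume that $p(x_0)\ge1/\ep$, $Z(x_0)\le0$ and $p'(x_0)\ge0$. Then (\ref{Ham}) gives $\tau^4p'(x_0)^2\ge2L-C>L$. Since $p'(1)=0$, there is a first point $x_1>x_0$ with $\tau^4p'(x_1)^2=L$.

On $[x_0,x_1]$ we have $p'\ge L^{1/2}\tau^{-2}$. Thus $p(x_1)\ge1/\ep$ and $x_1-x_0\le\tau^2L^{-1/2}\|p\|_\infty$. From $Z(x_1)\le C(x_1-x_0)$ and (\ref{Linfty}) we obtain
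\[
Z(x_1)p(x_1)\le C\tau^2L^{-1/2}\|p\|_\infty^2\le C.
\]
Therefore $\mathcal H(x_1)\le L-2L+C$. This contradicts (\ref{Ham}) when $L$ is large, and proves (\ref{sign}).

\paragraph{\textmd{\textit{Conclusion}}}

Let $\sigma_k(t):=\tanh(kt)$. The function $\sigma_k(Z)$ is Lipschitz and vanishes at $0$ and $1$. An integration by parts gives
\[
\int_0^1\sigma_k(Z)\,p\,dx-\int_{(0,1)}\sigma_k(Z)\,dDf=-\beta\int_0^1\sigma_k'(Z)(u-f)^2\,dx\le0.
\]
Letting $k\to+\infty$ we obtain $\int_0^1p\operatorname{sign}(Z)\le|Df|((0,1))$. By (\ref{sign}) and (\ref{flat}),
\[
\int_0^1|p|\le\int_0^1p\operatorname{sign}(Z)+2\int_{\{|p|<1/\ep\}}|p|\le|Df|((0,1))+C\om.
\]
Strict convergence follows from the lower semicontinuity of the total variation.
\qed

\subsection{Varifold convergence (statement (2) of Theorem~\ref{thm:strict})}

Let $\Gamma_\ep^\pm$ be the images of the measures $p^\pm dx$ under $x\mapsto(x,u_\ep(x))$. By (\ref{Linfty}) they are supported in a fixed compact set. Let $\varphi\in C_c^1((0,1)\times\R)$ and $\Psi(x,r):=\int_0^r\varphi(x,t)\,dt$. The chain rule in $BV$ gives
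\[
\int\varphi\,d(\Gamma_\ep^+-\Gamma_\ep^-)=-\int_0^1\Psi_x(x,u_\ep)\,dx
\to-\int_0^1\Psi_x(x,f)\,dx=\int\varphi\,d(\Gamma^+-\Gamma^-).
\]
The measures $\Gamma^+$ and $\Gamma^-$ are mutually singular. Hence every weak* limit point of $\Gamma_\ep^\pm$ is greater than or equal to $\Gamma^\pm$. By statement~(1), the mass of $\Gamma_\ep^++\Gamma_\ep^-$ converges to that of $\Gamma^++\Gamma^-$. It follows that $\Gamma_\ep^\pm\rightharpoonup\Gamma^\pm$.

Now fix $\eta>0$. By the uniform continuity of $\phi$ on compact sets, the function $\phi(x,u,\arctan p)\sqrt{1+p^2}$ differs from
\[
\phi(x,u,0)+\phi(x,u,\pi/2)\,p^++\phi(x,u,-\pi/2)\,p^-
\]
by at most $\eta(1+|p|)+C_\eta\log(1+p^2)$. The integral of this error is at most $C\eta+C_\eta m(\ep,f)$. We conclude by letting first $\ep\to0^+$ and then $\eta\to0^+$.
\qed

\section{Future perspectives and open problems}\label{sec:open}

In dimension $d\ge2$ our description of minimizers holds in measure. We have not extended Theorems~\ref{thm:BU} and~\ref{thm:strict}, whose proofs use that boundary data are assigned at only two points.

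\begin{open}[Strict convergence in higher dimension]
Let $d\ge2$ and $f\in BV(\Omega)\cap L^\infty(\Omega)$. Decide whether minimizers converge strictly to $f$.
\end{open}

Theorem~\ref{thm:order} decides when $m(\ep,f)/\om^2$ is bounded, and Theorem~\ref{thm:limit} decides when it has the limit (\ref{formula}). They do not decide when it has some other limit.

\begin{open}[Other limits]
Describe the forcing terms for which $m(\ep,f)/\om^2$ converges, although $f$ is not differentiable in measure or one of (\ref{condD}) and (\ref{condB}) fails.
\end{open}

\end{document}
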